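\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\EA}{\mathsf{EA}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Prov}{\mathsf{Pr}}
\newcommand{\True}{\mathsf{True}}

\title{A short proof that the iterates of consistency are inevitable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Montalb\'an and Walsh proved that a recursive monotonic $\Pi^0_1$ function on sentences that is bounded by a transfinite iterate of $\Con$ agrees non-trivially with some iterate of $\Con$ at some sentence. We give a short proof by asking whether one self-referential sentence is true. The proof always finds agreement at a true sentence, which answers a question of theirs. A small variation finds agreement at arbitrarily strong true sentences.
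\end{abstract}

\maketitle

\section{Introduction}

The strength of the theories that arise in practice can often be measured by iterating consistency statements over a weak base theory. Montalb\'an and Walsh \cite{MW} proposed an explanation modeled on Martin's Conjecture. Slaman and Steel \cite{SS} had singled out the iterates of the Turing jump among the order-preserving Borel functions, and the main theorem of \cite{MW} gives the iterates of consistency a similar status among the order-preserving recursive functions on sentences. The purpose of this note is to simplify the proof of that theorem.

We follow the notation of \cite{MW}. The base theory is elementary arithmetic $\EA$. The expression $\varphi\vdash\psi$ abbreviates $\EA\vdash\varphi\to\psi$, and $[\varphi]=[\psi]$ abbreviates $\EA\vdash\varphi\leftrightarrow\psi$. A function $f$ from sentences to sentences is \emph{monotonic} if $f(\varphi)\vdash f(\psi)$ whenever $\varphi\vdash\psi$, and it is $\Pi^0_k$ if all its values are $\Pi^0_k$ sentences. The provability predicate of $\EA$ is $\Prov$, and $\Con(\varphi)$ is $\neg\Prov(\neg\varphi)$. ``True'' means true in the standard model.

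Fix an elementary presentation $<$ of a recursive well-ordering, and let $\alpha,\beta,\gamma$ range over its notations. The iterates of consistency are given by a formula $\Con^\beta(\varphi)$, obtained from the fixed point lemma, such that
\begin{equation}\label{def}
\EA\vdash\forall\beta\,\Big(\Con^\beta(\varphi)\leftrightarrow\forall\gamma<\beta\;\Con\big(\varphi\wedge\Con^\gamma(\varphi)\big)\Big).
\end{equation}
In particular, each $\Con^\beta(\varphi)$ is $\Pi^0_1$ up to provable equivalence. The main theorem of \cite{MW}, Theorem 1.9 there, reads as follows.

\begin{theorem}[Montalb\'an--Walsh]\label{mw}
For every recursive monotonic $\Pi^0_1$ function $f$ and every $\alpha$, at least one of the following holds.\\
(i) $[\varphi\wedge f(\varphi)]=[\varphi\wedge\Con^\beta(\varphi)]\neq[\bot]$ for some $\varphi$ and some $\beta\leq\alpha$.\\
(ii) $\varphi\wedge\Con^\alpha(\varphi)\nvdash f(\varphi)$ for some $\varphi$.
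\end{theorem}

The only earlier proof that we know is the one in \cite[\S5]{MW}, which proceeds by contradiction. It begins with a sentence expressing, among other things, the failure of (i), the monotonicity of $f$, and the $\Pi^0_2$ soundness of $\EA$. From this sentence it builds a transfinite sequence by arithmetized recursion. It then proves two lemmas about the sequence inside $\EA$, the second by a reflexive induction involving two ordinal parameters.

We replace this construction with one self-referential sentence. No hypothesis on $f$ is formalized, no reflection principle is used, and there is no induction involving $f$. Reflexive induction survives only in the basic fact that $\Con^\beta$ is monotonic, which the original proof also needs. The argument is direct, and it gives a stronger statement.

\begin{theorem}\label{true}
Let $f$ be recursive, monotonic, and $\Pi^0_k$ for some $k$. For every $\alpha$ there is a true sentence $\varphi$ such that either\\
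(a) $[\varphi\wedge f(\varphi)]=[\varphi\wedge\Con^\beta(\varphi)]$ for some $\beta<\alpha$, or\\
(b) $\varphi\wedge f(\varphi)\vdash\Con^\alpha(\varphi)$.
\end{theorem}

If alternative (ii) of Theorem \ref{mw} fails, then (b) yields agreement with $\Con^\alpha$. So Theorem \ref{mw} follows, and the agreement occurs at a true sentence. This answers the question that closes \cite[\S5]{MW}.

The closest precedent for our proof is Walsh's treatment of the case $\alpha=1$ \cite[Theorem 2.4]{note}. He divides into cases according to the truth of the sentence ``every $\zeta$ for which $f(\zeta)$ is true is consistent.'' A counterexample $\zeta$ is equivalent to $\bot$, so the true sentence $f(\zeta)$ implies every value of $f$. As Walsh explains in \cite[\S5]{evitable}, this step has no direct analogue for the higher iterates. We keep his division into cases. The new step is to weaken a counterexample to a \emph{true} sentence with the same iterated consistency statement, and to use self-reference to anticipate this weakening. We also borrow the conditionals $f(\varphi)\to\Con^\beta(\varphi)$, which drive the proofs in \cite{MW}. The passage from $f$ to a formula against which one can diagonalize appears in work of Kurahashi and Visser on extensional Rosser formulas \cite[\S\S1, 3]{KV}.

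A variation on the proof describes the behavior of $f$ on strong inputs.

\begin{theorem}\label{cofinal}
Let $f$ be recursive, monotonic, and $\Pi^0_k$ for some $k$. For every $\alpha$, at least one of the following holds.\\
(a) For every true $\chi$ there are a true $\varphi$ and a $\beta<\alpha$ such that $\varphi\vdash\chi$ and $[\varphi\wedge f(\varphi)]=[\varphi\wedge\Con^\beta(\varphi)]$.\\
(b) There is a true $\sigma$ such that $\varphi\wedge f(\varphi)\vdash\Con^\alpha(\varphi)$ whenever $\varphi\vdash\sigma$.
\end{theorem}

The asymmetry between the alternatives is necessary. Walsh \cite[Theorem 1.7]{evitable} constructed a recursive monotonic $\Pi^0_1$ function that agrees with $\Con$ at arbitrarily strong true sentences and also with $\Con^2$ at arbitrarily strong true sentences. So already for $\alpha=2$, one cannot demand agreement in (a) at \emph{all} sufficiently strong true sentences.

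In \S2 we prove three elementary lemmas about $\Con^\beta$. Theorems \ref{true} and \ref{mw} are proved in \S3, and Theorem \ref{cofinal} in \S4. We assume only textbook facts about $\EA$ (see \cite{Bek, HP}): soundness, the derivability conditions, $\Sigma^0_1$ completeness and its formalization, the fixed point lemma, L\"ob's theorem, the representability of recursive functions, and the existence of partial truth predicates. We omit corner quotes throughout.

\section{Weakening a sentence without changing its iterated consistency}

The first lemma contains our only use of well-foundedness.

\begin{lemma}\label{least}
If $\Con^\gamma(\sigma)$ is false, then there is a $\beta<\gamma$ such that $\Con^\beta(\sigma)$ is true and $\Con^\beta(\sigma)\vdash\neg\sigma$. In particular, $\sigma$ is false.
\end{lemma}

\begin{proof}
By \eqref{def}, $\sigma\wedge\Con^\beta(\sigma)$ is inconsistent for some $\beta<\gamma$. For the least such $\beta$, the sentence $\Con^\beta(\sigma)$ is true, again by \eqref{def}.
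\end{proof}

The second lemma says that the iterates are provably monotonic. It is known; see \cite[Proposition 3.5]{MW} and, for this form, \cite[Corollary 2.6]{evitable}. The proof is Schmerl's reflexive induction \cite{Sch}, written as an application of L\"ob's theorem.

\begin{lemma}\label{mono}
For all sentences $\varphi$ and $\psi$,
\[
\Prov(\varphi\to\psi)\vdash\forall\beta\,\big(\Con^\beta(\varphi)\to\Con^\beta(\psi)\big).
\]
\end{lemma}

\begin{proof}
Call the left side $P$ and the right side $M$. By L\"ob's theorem it suffices to derive $M$ from $P$ and $\Prov(P\to M)$. \textbf{We argue in $\EA$} under these two assumptions. Since $P$ is $\Sigma^0_1$, we have $\Prov(P)$, and hence $\Prov(M)$. Together with $P$, this gives, for every $\gamma$,
\[
\Prov\big((\varphi\wedge\Con^\gamma(\varphi))\to(\psi\wedge\Con^\gamma(\psi))\big).
\]
So for every $\gamma$, if $\varphi\wedge\Con^\gamma(\varphi)$ is consistent then so is $\psi\wedge\Con^\gamma(\psi)$. Now $M$ follows from \eqref{def}.
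\end{proof}

As a consequence, $\Con^\beta(\sigma)$ is unchanged when we weaken $\sigma$ by a disjunct that implies $\Con^\beta(\sigma)$. The case $\beta=1$ is familiar from provability logic, and an instance of it underlies the inversion result \cite[Proposition 2.10]{MW}.

\begin{lemma}\label{weaken}
If $\sigma\vdash\varphi$ and $\varphi\vdash\sigma\vee\Con^\beta(\sigma)$, then $[\Con^\beta(\varphi)]=[\Con^\beta(\sigma)]$.
\end{lemma}

\begin{proof}
Since $\sigma\vdash\varphi$, Lemma \ref{mono} gives $\Con^\beta(\sigma)\vdash\Con^\beta(\varphi)$. For the converse,
\begin{align*}
\neg\Con^\beta(\sigma)&\vdash\Prov(\neg\Con^\beta(\sigma))&&\text{by formalized $\Sigma^0_1$ completeness,}\\
&\vdash\Prov(\varphi\to\sigma)&&\text{since $\varphi\vdash\sigma\vee\Con^\beta(\sigma)$,}\\
&\vdash\Con^\beta(\varphi)\to\Con^\beta(\sigma)&&\text{by Lemma \ref{mono}.}
\end{align*}
Hence $\Con^\beta(\varphi)\vdash\Con^\beta(\sigma)$ by propositional logic.
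\end{proof}

\section{One fixed point suffices}

\begin{theorem}[Restatement of Theorem \ref{true}]
Let $f$ be recursive, monotonic, and $\Pi^0_k$ for some $k$. For every $\alpha$ there is a true sentence $\varphi$ such that either\\
(a) $[\varphi\wedge f(\varphi)]=[\varphi\wedge\Con^\beta(\varphi)]$ for some $\beta<\alpha$, or\\
(b) $\varphi\wedge f(\varphi)\vdash\Con^\alpha(\varphi)$.
\end{theorem}

\begin{proof}
Let $G(x,y)$ represent $f$ in $\EA$, and put $F(x):=\forall y\,(G(x,y)\to\True_{\Pi^0_k}(y))$. Then $[F(\psi)]=[f(\psi)]$ for each sentence $\psi$. By the fixed point lemma, choose $\sigma$ such that
\begin{gather*}
\EA\vdash\sigma\leftrightarrow\forall\beta\leq\alpha\,\big(F(\varphi_\beta)\to\Con^\beta(\sigma)\big),\\
\text{where}\quad\varphi_\beta:=\sigma\vee\big(F(\sigma)\wedge\Con^\beta(\sigma)\big).
\end{gather*}
This is legitimate because the code of $\varphi_\beta$ is an elementary function of $\beta$ and the code of $\sigma$.

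Let $\beta\leq\alpha$. By Lemma \ref{weaken},
\begin{equation}\label{same}
[\Con^\beta(\varphi_\beta)]=[\Con^\beta(\sigma)].
\end{equation}
Each of the two disjuncts of $\varphi_\beta$ implies $f(\varphi_\beta)\to\Con^\beta(\sigma)$. So by \eqref{same},
\begin{equation}\label{lower}
\varphi_\beta\wedge f(\varphi_\beta)\vdash\Con^\beta(\varphi_\beta).
\end{equation}

\textbf{Case 1:} $\sigma$ is true. Then $\varphi_\alpha$ is true, and it satisfies (b) by \eqref{lower}.

\textbf{Case 2:} $\sigma$ is false. Then for some $\gamma\leq\alpha$, the sentence $f(\varphi_\gamma)$ is true and $\Con^\gamma(\sigma)$ is false. Since $\EA$ refutes false $\Pi^0_1$ sentences, $\varphi_\gamma\vdash\sigma$. Hence $f(\varphi_\gamma)\vdash f(\sigma)$, and so $f(\sigma)$ is true.

By Lemma \ref{least}, there is a $\beta<\gamma$ such that $\Con^\beta(\sigma)$ is true and $\Con^\beta(\sigma)\vdash\neg\sigma$. Then $\varphi_\beta$ is true, because its second disjunct is. Moreover,
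\begin{align*}
\varphi_\beta\wedge\Con^\beta(\varphi_\beta)&\vdash\varphi_\beta\wedge\neg\sigma&&\text{by \eqref{same} and the choice of $\beta$,}\\
&\vdash f(\sigma)&&\text{by the definition of $\varphi_\beta$,}\\
&\vdash f(\varphi_\beta)&&\text{since $\sigma\vdash\varphi_\beta$ and $f$ is monotonic.}
\end{align*}
Together with \eqref{lower}, this shows that $\varphi_\beta$ satisfies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mw}]
Suppose that (ii) fails, and let $\varphi$ be the true sentence given by Theorem \ref{true}. Since $\varphi\wedge\Con^\alpha(\varphi)\vdash f(\varphi)$, each of (a) and (b) yields a $\beta\leq\alpha$ with $[\varphi\wedge f(\varphi)]=[\varphi\wedge\Con^\beta(\varphi)]$. As $\varphi$ is true, so is $\Con^\beta(\varphi)$, by Lemma \ref{least}. Hence $[\varphi\wedge\Con^\beta(\varphi)]\neq[\bot]$.
\end{proof}

\section{Agreement at arbitrarily strong true sentences}

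To obtain Theorem \ref{cofinal}, we build a given true sentence $\chi$ into the construction, and we let $\sigma$ speak about every sentence that implies it.

\begin{theorem}[Restatement of Theorem \ref{cofinal}]
Let $f$ be recursive, monotonic, and $\Pi^0_k$ for some $k$. For every $\alpha$, at least one of the following holds.\\
(a) For every true $\chi$ there are a true $\varphi$ and a $\beta<\alpha$ such that $\varphi\vdash\chi$ and $[\varphi\wedge f(\varphi)]=[\varphi\wedge\Con^\beta(\varphi)]$.\\
(b) There is a true $\sigma$ such that $\varphi\wedge f(\varphi)\vdash\Con^\alpha(\varphi)$ whenever $\varphi\vdash\sigma$.
\end{theorem}

\begin{proof}
Suppose that (b) fails, and let $\chi$ be true. With $F$ as in \S3, choose $\sigma$ such that
\begin{gather*}
\EA\vdash\sigma\leftrightarrow\Big(\chi\wedge\forall\zeta\,\forall\beta\leq\alpha\,\big((\Prov(\zeta\to\sigma)\wedge F(\zeta_\beta))\to\Con^\beta(\zeta)\big)\Big),\\
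\text{where}\quad\zeta_\beta:=\zeta\vee\big(\chi\wedge F(\zeta)\wedge\Con^\beta(\zeta)\big).
\end{gather*}
If $\zeta\vdash\sigma$ and $\beta\leq\alpha$, then $\EA$ proves $\Prov(\zeta\to\sigma)$, so each disjunct of $\zeta_\beta$ implies $f(\zeta_\beta)\to\Con^\beta(\zeta)$. For such $\zeta$ and $\beta$ we therefore have
\begin{equation}\label{lower2}
\zeta_\beta\wedge f(\zeta_\beta)\vdash\Con^\beta(\zeta).
\end{equation}
By monotonicity, $\zeta\wedge f(\zeta)\vdash\zeta_\alpha\wedge f(\zeta_\alpha)$. Thus $\zeta\wedge f(\zeta)\vdash\Con^\alpha(\zeta)$ whenever $\zeta\vdash\sigma$. Since (b) fails, $\sigma$ is false.

As $\chi$ is true, there must be a $\zeta$ with $\zeta\vdash\sigma$ and a $\gamma\leq\alpha$ such that $f(\zeta_\gamma)$ is true and $\Con^\gamma(\zeta)$ is false. Then $\zeta_\gamma\vdash\zeta$, so $f(\zeta)$ is true. By Lemma \ref{least}, there is a $\beta<\gamma$ such that $\Con^\beta(\zeta)$ is true and $\Con^\beta(\zeta)\vdash\neg\zeta$. The sentence $\zeta_\beta$ is then true, and both of its disjuncts imply $\chi$. Lemma \ref{weaken} gives $[\Con^\beta(\zeta_\beta)]=[\Con^\beta(\zeta)]$, whence
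\[
\zeta_\beta\wedge\Con^\beta(\zeta_\beta)\;\vdash\;\zeta_\beta\wedge\neg\zeta\;\vdash\;f(\zeta)\;\vdash\;f(\zeta_\beta).
\]
With \eqref{lower2}, we conclude that $[\zeta_\beta\wedge f(\zeta_\beta)]=[\zeta_\beta\wedge\Con^\beta(\zeta_\beta)]$.
\end{proof}

The bound on the complexity of the values of $f$ was used only to define $F$. For finite $\alpha$, Montalb\'an and Walsh prove by a separate argument that Theorem \ref{mw} needs no such bound \cite[Theorem 1.7]{MW}. This suggests the following question.

\begin{question}
Does Theorem \ref{true} hold for every recursive monotonic function, with no bound on the complexity of its values?
\end{question}

\end{document}
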